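\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\def\la{\lambda}
\def\semidirect{\rtimes}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Triangles of groups and powers of rationals]{Triangles of
Baumslag-Solitar Groups and Powers of Rational Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allcock asked whether a triangle of Baumslag-Solitar groups can be
developable when no parameter divides its partner.  We show that this
is a question about the powers of a rational number, in the style of
Mahler's $3/2$ problem.  Our main result is that a triangle with large
coprime parameters is developable unless one of its three ratios has
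an exceptional orbit.  This means a long sequence of nonzero integers,
each obtained from the last by multiplying by the ratio, apart from a
few small corrections.  We cannot exclude such orbits for any ratio,
so our developable examples are conditional.  But we prove a partial
converse: any developable example with positive parameters would
exclude an explicit family of exceptional orbits.  We also show,
unconditionally, that the group is infinite whenever some parameter
shares a factor with its partner.
\end{abstract}

\maketitle

The subject of this paper is the family of groups
\begin{equation}
\label{eq-G}
G(a,b;c,d;e,f):=
\bigl\langle x,y,z \bigm|
(x^a)^y=x^b,\ (y^c)^z=y^d,\ (z^e)^x=z^f
\bigr\rangle,
\end{equation}
with nonzero integer parameters and $x^y=y^{-1}xy$.  Each is the
direct limit of a triangle of groups, whose vertex groups are the
Baumslag-Solitar groups $BS(a,b)$, $BS(c,d)$ and $BS(e,f)$.  We call
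$G$ \emph{developable} if all three inject into it.  The two
parameters of a vertex group are called \emph{partners}.

Allcock \cite{Allcock} proved that, outside a few special families,
$G$ is not developable if some parameter divides its partner.  He asked
whether it is ever developable in the remaining cases, and whether it
always is.  The problem goes back to B.~H.~Neumann \cite{Neumann}, who
claimed in 1978 that $G$ is infinite when $2\leq a\leq|b|$,
$2\leq c\leq|d|$ and $2\leq e\leq|f|$.  Allcock found both an error in
the proof and a counterexample.  The Gersten-Stallings theorem
\cite{Stallings} is no help, since the triangle has three right angles.

We will show that developability is governed by arithmetic.  Let $a$
and $b$ be coprime, with $|a|,|b|\geq2$, and put $\la=b/a$.  An
\emph{orbit} of length $n\geq1$ for $\la$ is a sequence
$w_1,\dots,w_n$ of nonzero multiples of $a$.  Its \emph{kicks} are the
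integers
$$
p_1=w_1,\qquad p_i=w_i-\la w_{i-1}\quad(2\leq i\leq n),
$$
and its \emph{cost} is $\sum_i\sqrt{|p_i|}$.  So we multiply repeatedly
by $\la$, paying for the starting value and for each correction needed
to stay among the integers.  Orbits for $\la^{-1}$ are defined in the
same way, using multiples of $b$.  The \emph{rate} of the pair $(a,b)$
is the infimum of cost divided by length, over all orbits for $\la$ and
for $\la^{-1}$.

\begin{theorem}
\label{thm-main}
Let $0<\e\leq1$.  Suppose that each of the pairs $(a,b)$, $(c,d)$ and
$(e,f)$ is coprime and has rate at least $\e$, and that all six
parameters have absolute value at least $(500/\e)^3$.  Then
$G(a,b;c,d;e,f)$ is developable.
\end{theorem}

\begin{corollary}
\label{cor-multiples}
Suppose $(A,B)$, $(C,D)$ and $(E,F)$ are coprime pairs of integers of
absolute value at least $2$, each of positive rate.  Then
$G(Al,Bl;Cm,Dm;En,Fn)$ is developable for all sufficiently large $l$,
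$m$ and $n$.
\end{corollary}

Thus a single pair of positive rate would answer the first half of
Allcock's question.  For example, if $(2,3)$ has positive rate then
$G(2k,3k;2k,3k;2k,3k)$ is developable for all large $k$.  Likewise, if
the rates of the pairs $(a,a+1)$ are bounded away from $0$, then
Neumann's groups $G(a,a+1;c,c+1;e,e+1)$ are infinite for large $a$, $c$
and $e$.  These are the groups that he proved to have no nontrivial
finite quotients.

We expect every pair to have positive rate.  There are at most
$\exp(\eta n)$ sequences of $n$ kicks with cost at most $\delta n$,
where $\eta\to0$ as $\delta\to0$, and each should have about one chance
in $|a|^n$ of giving an orbit.  But this is only a heuristic.  We
cannot prove that any pair has positive rate, and so \emph{we do not
exhibit a developable triangle unconditionally}.  The obvious
divisibility argument gives a lower bound for the cost that is only
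logarithmic in the length.  No positive lower bound can serve for all
pairs: if $a^k$ divides $b-1$, then $a,\ b-1,\ \la(b-1),\dots$ is an
orbit of length $k+1$ and cost $1+\sqrt{|a|}$.

Our second theorem shows that this kind of arithmetic cannot be
avoided.  Suppose the three pairs are coprime and
\begin{equation}
\label{eq-positive}
2\leq a<b,\qquad 2\leq c<d,\qquad 2\leq e<f.
\end{equation}
Define $T(ak+\sigma)=bk+\sigma$ for $0\leq\sigma<a$.  The \emph{digits}
of an integer $U$ are the residues modulo $a$ of $U,TU,T^2U,\dots$.
If $s$ is a finite or infinite word in $0$ and $1$, let $s'$ be the
result of replacing each $0$ by $c^e$ zeros and each $1$ by $c^f$ ones.
Define $s''$ in the same way, with $d$ in place of $c$.  We call an
infinite word $s$ \emph{recurrent} if, for all positive integers $k$
and $S$, it has initial segments $\alpha$ and $\beta$ such that
\begin{itemize}
\item both $\alpha$ and $\beta$ end in $k$ zeros;
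\item the numbers of zeros and of ones in $\alpha$ are divisible by $k$;
\item the lengths satisfy $|\beta'|=(d/c)^S|\alpha'|$.
\end{itemize}
Almost every infinite word is recurrent; see section~\ref{sec-collapse}.

\begin{theorem}
\label{thm-converse}
Suppose the three pairs are coprime and satisfy \eqref{eq-positive}.
If $G(a,b;c,d;e,f)$ is developable, then there is no recurrent $s$ for
which $s'$ and $s''$ are both digit sequences of positive integers.
\end{theorem}

If $s'$ were the digit sequence $\sigma_0,\sigma_1,\dots$ of $U>0$, with
$s$ recurrent, then the numbers $T^iU-\sigma_i$ would form an infinite
orbit.  After the first, its nonzero kicks would be $\pm1$ and at least
$c^e$ steps apart.  So the hypothesis of theorem~\ref{thm-main} and the
conclusion of theorem~\ref{thm-converse} forbid the same phenomenon,
though the first forbids more of it.

For $G(2,3;2,3;2,3)$ the map is $TU=\lfloor3U/2\rfloor$.  Developability
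would prevent the parities of its iterates from falling into blocks of
$4$ evens and $8$ odds for one starting value, and into matching blocks
of $9$ and $27$ for another, in any recurrent pattern.  Mahler's problem
\cite{Mahler} on the powers of $3/2$ also asks whether such a parity
sequence can stay in a prescribed Cantor set.  See \cite{FLP},
\cite{AFS} and \cite{Dubickas} for results in that direction.  We know
of no method that proves the conclusion of theorem~\ref{thm-converse}
for any choice of parameters.  This may explain why Neumann's argument
has not been repaired.

\begin{question}
Does the pair $(2,3)$ have positive rate?  Does any pair?
\end{question}

Allcock also observed that it was unknown whether $G$ is infinite in
the cases he did not treat.  The only exceptions were two groups for
which he reported computer calculations by Jabara; we make no use of
those.  A short argument settles a large part of this question.

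\begin{theorem}
\label{thm-infinite}
If some parameter has a common factor greater than $1$ with its partner,
then $G(a,b;c,d;e,f)$ is infinite.
\end{theorem}

The outline of the proof of theorem~\ref{thm-main} is that of Gersten
and Stallings \cite{Stallings}: assign angles to the corners of a
diagram on the sphere, and contradict Euler's formula.  Unequal angles
are familiar from Gersten's weight test \cite{Gersten}, and Chermak
\cite{Chermak} has weakened the Gersten-Stallings hypothesis in another
way.  The new feature here is that an angle depends on the sizes of the
two exponents that meet at it.  The proof of theorem~\ref{thm-converse}
conjugates an element in two ways and compares the results, an idea
taken from \cite[Lemma~3]{Allcock}.  For van Kampen diagrams and
Britton's lemma we refer to \cite{LS}.

\section{Curvature}
\label{sec-curvature}

Here we reduce theorem~\ref{thm-main} to a statement about a single
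Baumslag-Solitar group.  In this section and the next we assume its
hypotheses, and set $K=15/\sqrt\e$.

A \emph{relation} in $BS(a,b)=\langle x,y\mid(x^a)^y=x^b\rangle$ is a
cyclic word
$$
x^{P_1}y^{Q_1}\cdots x^{P_n}y^{Q_n},\qquad n\geq1,
$$
with all exponents nonzero, that represents the identity.  The factors
are its \emph{syllables}, and the $2n$ places where two syllables meet
are its \emph{corners}.  A corner between $x^P$ and $y^Q$, in either
order, has \emph{weight}
$$
\begin{cases}
2&\text{if $|P|\geq K|Q|$,}\\
0&\text{if $|Q|\geq K^2|P|$,}\\
1&\text{otherwise.}
\end{cases}
$$
The weight of a relation is the sum of the weights of its corners.  The
definitions for the other two vertex groups are obtained by permuting
$x,y,z$ cyclically.  One should think of $\pi/4$ times the weight as an
exterior angle.  The point is that $y^{-Q}x^Py^Q$ can be a power of $x$
only when $|P|$ is much larger than $|Q|$.  So the corners of a
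rectangle are right angles, but three rectangles cannot form the corner
of a cube.

\begin{proposition}
\label{prop-weight}
Every relation has weight at least $8$.
\end{proposition}

We prove this in section~\ref{sec-relations}.  To apply it, define a
\emph{diagram} to be a finite connected graph in the $2$-sphere, having
at least one edge, with the following extra data.  Each edge has a color
$x$, $y$ or $z$, an orientation, and a label, which is a power of its
color.  Each face has a type $\{x,y\}$, $\{y,z\}$ or $\{z,x\}$, which
contains the colors of all the edges on its boundary.  Reading around a
face gives an element of the vertex group of that type, up to
conjugation and inversion.  The face is \emph{bad} if this element is
nontrivial.

\begin{lemma}
\label{lem-diagram}
If $G$ is not developable, then there is a diagram with exactly one bad
face, in which no label is trivial and every vertex has exactly three
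edges, one of each color.
\end{lemma}

\begin{proof}
Some word in two of the generators is trivial in $G$ but not in their
vertex group.  A van Kampen diagram for it, together with the outer
face, is a diagram with exactly one bad face.  Among all such diagrams
choose one with fewest edges, and subject to that with fewest faces.

Suppose two corners at a vertex $v$ lie in faces of the same type.  If
the faces are different, pull $v$ apart into two vertices so as to merge
them.  The new face reads the product of what the old ones read, so
there is still exactly one bad face, contrary to minimality.

If the two corners lie in the same face, then $v$ separates the graph
into two diagrams, each with fewer edges.  Their outer faces read
elements $g_1$ and $g_2$, and the original face reads $g_1g_2$.  If the
original face is bad then some $g_i\neq1$, and the $i$th diagram has
exactly one bad face.  Otherwise $g_1g_2=1$, and we may suppose that the
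bad face belongs to the second diagram.  Then the first diagram has
exactly one bad face if $g_1\neq1$, and the second does if $g_1=1$.
Again we have contradicted minimality.

So the corners at each vertex have distinct types, and all degrees are
at most $3$.  A vertex of degree $1$ could be deleted along with its
edge.  (That edge is not the whole graph, since there is a bad face.)
At a vertex of degree $2$ both edge-ends have the color common to the
two types.  If they belong to different edges then these could be
combined.  If not, then the graph is a circle, and its two faces are
both bad or both good.  Therefore every vertex has degree $3$, with one
corner of each type and so one edge of each color.  In particular there
are no loops, and an edge with trivial label could be contracted.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-main}, given
proposition~\ref{prop-weight}]
Suppose $G$ is not developable, and take a diagram as in
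lemma~\ref{lem-diagram}.  If it has $V$ vertices then it has $3V/2$
edges and hence $2+V/2$ faces.  Every face but one reads a relation.  So
the weights of all the corners add up to at least $8(1+V/2)=4V+8$.

Now consider a vertex, with labels $x^P$, $y^Q$ and $z^R$.  If two of its
corners have weight $2$, then by cyclic symmetry we may suppose
$|P|\geq K|Q|$ and $|Q|\geq K|R|$.  Then $|P|\geq K^2|R|$, which says
that the third corner has weight $0$.  If at most one corner has weight
$2$, then the three weights total at most $2+1+1$.  So every vertex
contributes at most $4$, and the sum is at most $4V$, a contradiction.
\end{proof}

\section{Relations in One Vertex Group}
\label{sec-relations}

This section is devoted to proposition~\ref{prop-weight}.  We first
extend the definition of the rate to orbits whose starting value may be
large, but is cheap to write in base $\la=b/a$.

\begin{lemma}
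\label{lem-orbit}
Let $W_1,\dots,W_n$ be an orbit for $\la$, with kicks $p_i$.  Suppose
$W_1=\sum_kP_k\la^{h_k}$, a finite sum in which all $P_k$ and $h_k$ are
integers.  Then
$$
\e n\leq2\sum_k\sqrt{|P_k|}+\sum_{i=2}^n\sqrt{|p_i|}.
$$
The same holds with $\la^{-1}$ in place of $\la$.
\end{lemma}

\begin{proof}
Collecting terms, write $W_1=\sum_{j\in\Z}c_j\la^{1-j}$.  Since the
square root is subadditive, $\sum\sqrt{|c_j|}\leq\sum\sqrt{|P_k|}$.  Put
$q_j=c_j+p_j$ for $2\leq j\leq n$ and $q_j=c_j$ for $j\leq1$, and define
$$
A_i=\sum_{j\leq i}q_j\la^{i-j}\in\Z[1/a],\qquad
B_i=\sum_{j>i}c_j\la^{i+1-j}\in\Z[1/b],
$$
for $i\leq n$ and $i\geq1$ respectively.  Then
\begin{equation}
\label{eq-recurrences}
A_i=\la A_{i-1}+q_i,\qquad B_i=\la^{-1}B_{i+1}+c_{i+1},
\end{equation}
and $W_i=A_i+\la^{-1}B_i$ for $1\leq i\leq n$.  For these $i$ we find
$$
A_i=W_i-\la^{-1}B_i\in a\Z[1/b]\cap\Z[1/a]=a\Z,
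$$
and therefore $B_i\in b\Z$.  Solving \eqref{eq-recurrences} for
$A_{i-1}$ and $B_{i+1}$ and using coprimality in the same way, we see
inductively that $A_i\in a\Z$ for all $i\leq n$, and $B_i\in b\Z$ for
all $i\geq1$.

Now $A_i=0$ for very negative $i$.  So each maximal run of nonzero $A_i$
is an orbit for $\la$, whose kicks are the corresponding $q_i$.  Hence at
most $\e^{-1}\sum\sqrt{|q_j|}$ of the $A_i$ are nonzero.  Similarly
$B_i=0$ for large $i$, and each maximal run of nonzero $B_i$, read
backwards, is an orbit for $\la^{-1}$.  Hence at most
$\e^{-1}\sum\sqrt{|c_j|}$ of the $B_i$ are nonzero.  Since $W_i\neq0$,
one of $A_i$ and $B_i$ is nonzero for each $i=1,\dots,n$, and the
inequality follows.  For the last assertion exchange $a$ and $b$.
\end{proof}

Suppose from now on that $w$ is a relation of weight at most $7$, with as
few syllables as possible.  Consider the bipartite graph whose vertices
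are the cosets $g\langle x\rangle$ and $g\langle y\rangle$ in $BS(a,b)$,
with an edge $g$ joining these two for each $g\in BS(a,b)$.  Up to
translation, relations are the same as closed walks in this graph with
no backtracking, even at the base point.  Syllables correspond to the
vertices of the walk and corners to its edges.  The weight of an edge is
determined by that edge and its two neighbors in the walk.

\begin{lemma}
\label{lem-embedded}
The walk corresponding to $w$ visits no vertex twice.
\end{lemma}

\begin{proof}
Otherwise cut it at a repeated vertex into two closed walks, and cancel
any backtracking at their base points.  This leaves two nonempty closed
walks without backtracking.  They are shorter than $w$, so each has
weight at least $8$.  In each, all the edges but the first and last have
the same neighbors as they had in $w$.  So $w$ has weight at least
$(8-4)+(8-4)=8$, a contradiction.
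\end{proof}

Call an $x$-syllable of $w$ \emph{small} if both its corners have weight
$0$, and \emph{large} otherwise.  There are at most $7$ large ones.  Call
it \emph{heavy} if both its corners have weight $2$.  We will reach a
contradiction by finding two heavy syllables.

A \emph{pinch} is a subword $y^{-1}x^Py$ with $a\mid P$, or $yx^Py^{-1}$
with $b\mid P$.  It equals $x^{\la P}$ or $x^{P/\la}$ respectively.  As
long as some small syllable is the middle of a pinch, make this
substitution.  A small syllable $x^P$ is affected at most $\log_2|P|$
times, while its neighbors have length at least $K^2|P|\geq225|P|$.  So
every $y$-syllable keeps its sign and at least half its length.  We call
the resulting relation $w'$.

The syllables of $w'$ correspond to those of $w$, and the words small,
large and heavy will always refer to $w$.  The large syllables are
unchanged, as are the $x$-syllables whose two neighbors have the same
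sign.  Each other $x$-exponent has been multiplied by a power of $\la$.
The walk of $w'$ visits the same cosets of $\langle y\rangle$ as that of
$w$.

Write $w'$ around a circle, with its $y$-syllables spelled out as letters
$y^{\pm1}$.  By Britton's lemma it can be reduced to the empty word by
removing pinches one at a time.  Join two letters by a chord if they are
removed together.  The chords are disjoint, and each divides the cyclic
word as $y^{-1}u_1yu_2$, where
$$
u_1=x^W,\qquad u_2=x^{-\la W},\qquad W\in a\Z.
$$
We call $u_1$ and $u_2$ the \emph{$a$-side} and \emph{$b$-side} of the
chord, and $W$ and $-\la W$ their \emph{values}.  No value is zero.  For
otherwise two different $y$-syllables would lie on the same coset of
$\langle y\rangle$, contrary to lemma~\ref{lem-embedded}.

The action of $BS(a,b)$ on the line by $x\colon t\mapsto t+1$ and
$y\colon t\mapsto\la t$ shows that the value of a side has the form
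\begin{equation}
\label{eq-value}
\sum_kP_k\la^{h_k}\qquad(h_k\in\Z).
\end{equation}
Here $P_k$ runs over the original exponents, in $w$, of the $x$-syllables
on that side.

The chords cut the disk into regions, which are the vertices of a tree
whose edges are the chords.  A region with just one chord is a
\emph{leaf}.  It contains the middle of a pinch of $w'$, which must be a
large syllable, with exponent divisible by $a$ or $b$.  So there are at
most $7$ leaves.  A region with two chords is \emph{straight} if it lies
on the $a$-side of one and the $b$-side of the other, and a \emph{turn}
otherwise.  Each of the two boundary arcs of a straight region runs
between equal letters.  Each of those of a turn runs between mutually
inverse letters, so it carries an $x$-syllable.

\begin{lemma}
\label{lem-heavy}
Let $u$ be a subword of $w'$ that consists of whole syllables, begins and
ends with a $y$-syllable, and contains both ends of every chord that it
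meets.  Suppose no turn has both of its chords in $u$.  Then $u$ contains
a heavy syllable.
\end{lemma}

\begin{proof}
Let $L$ be the number of chords in $u$.  Let $C$ be the sum of
$\sqrt{|P|}$ over the $x$-syllables of $u$, using their original
exponents $P$.  Each chord of $u$ has an \emph{inner side}, the one
contained in $u$, and an \emph{inner region}, the one adjacent to it on
that side.  No inner region is a turn.  At most $7$ are leaves, and hence
at most $6$ have three or more chords.  The rest are straight.  So the
chords of $u$ fall into at most $13$ chains, each starting at a chord
whose inner region is not straight, and proceeding outward through
straight inner regions.

Consider a chain of $n$ chords, and let $W_1,\dots,W_n$ be the values of
their inner sides.  These sides are all $a$-sides or all $b$-sides; by
symmetry suppose the former.  Then the $W_i$ are nonzero multiples of
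$a$, and $W_i=\la W_{i-1}+p_i$, where $p_i$ is the sum of the exponents
of the $x$-syllables in the straight region between the two chords.
Those syllables were not changed in passing from $w$ to $w'$, and they do
not lie on the inner side of the first chord.  So \eqref{eq-value} and
lemma~\ref{lem-orbit} give $\e n\leq2C$.  Summing over the chains,
$$
\e L\leq26\,C.
$$

Let $M$ be the largest absolute value of the exponent of a large syllable
in $u$.  Since $u$ contains a leaf, we have $M\geq(500/\e)^3$.  The large
syllables contribute at most $7\sqrt M$ to $C$.  A small one contributes
at most $K^{-2}$ times the original length of the $y$-syllable after it.
The $y$-syllables of $u$ have total length $2L$, so their original
lengths total at most $4L$.  Therefore
$$
\e L\leq182\sqrt M+\frac{104L}{K^2}\leq182\sqrt M+\frac{\e L}2,
$$
and so $L\leq364\sqrt M/\e$.

The letters of a $y$-syllable lie on distinct chords.  So the original
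exponent $Q$ of any $y$-syllable of $u$ satisfies $|Q|\leq2L$, and
$$
K|Q|\leq10920\,\e^{-3/2}\sqrt M\leq M,
$$
because $500^{3/2}>10920$.  Hence the large syllable with exponent $\pm M$
is heavy.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop-weight}]
First suppose there is no turn.  Then lemma~\ref{lem-heavy} applies to
the complement of any one $x$-syllable.  So there is a heavy syllable,
and applying the lemma to its complement gives a second.

Now suppose there is a turn.  Each of its two chords determines a
\emph{branch}: the subword consisting of the ends of the chord and the
side away from the turn.  The two branches are disjoint.  They consist of
whole syllables, because both arcs of the turn carry $x$-syllables.  If a
branch contains both chords of another turn, replace it by the branch of
that turn which it properly contains.  Repeating this, we arrive at two
disjoint subwords to which lemma~\ref{lem-heavy} applies.

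In either case $w$ has two heavy syllables.  Their four corners have
total weight $8$, which is a contradiction.
\end{proof}

This completes the proof of theorem~\ref{thm-main}.

\section{Collapse}
\label{sec-collapse}

We turn to theorem~\ref{thm-converse}, and assume its hypotheses on the
parameters.  Put $\mu=d/c$, $y_0=y$ and $y_1=xyx^{-1}$.  For a finite
word $\gamma$ in $0$ and $1$, let $y_\gamma$ be the corresponding product
of $y_0$'s and $y_1$'s.  We write $[g,h]=g^{-1}h^{-1}gh$, and for
positive integers $n,i,j$ we define
$$
v(n,i,j)=y^n\,[y_1^i,y_0^j]\,y^{-n}.
$$

We need to know how powers of $z$ and $x$ act on these elements.  For a
positive multiple $R$ of $e$, put $R^*=Rf/e$, so that $(z^R)^x=z^{R^*}$.
Conjugation by $z^R$ then sends $y_0^{c^R}$ to $y_0^{d^R}$, and
$y_1^{c^{R^*}}$ to $y_1^{d^{R^*}}$.  Therefore
\begin{equation}
\label{eq-z-action}
v(n,i,j)^{z^R}=v\bigl(n\mu^R,\,i\mu^{R^*},\,j\mu^R\bigr),
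\end{equation}
provided that $c^R$ divides $n$ and $j$, and $c^{R^*}$ divides $i$.
Taking $R=e$ also shows that conjugation by $z^e$ sends $y_{\gamma'}$ to
$y_{\gamma''}$.

\begin{lemma}
\label{lem-x-action}
Suppose the first $n$ digits of $U$ form a word $\gamma$ in $0$ and $1$
that ends in at least $i+j$ zeros.  Then
$$
x^U\,v(n,i,j)\,x^{-U}=y_\gamma\,[y_1^i,y_0^j]\,y_\gamma^{-1}.
$$
\end{lemma}

\begin{proof}
If $W=ak+\sigma$ with $\sigma\in\{0,1\}$, then
$x^Wy=x^\sigma yx^{bk}=y_\sigma x^{TW}$.  So $x^Uy^n=y_\gamma x^H$, where
$H=T^nU$.  In each of the last $i+j$ steps, $T$ acts as multiplication by
$b/a$, so $b^{i+j}$ divides $H$.  We may therefore move $x^H$ to the right
past $y_1^{-i}y_0^{-j}$, which multiplies its exponent by $(a/b)^{i+j}$.
Moving it on past $y_1^iy_0^j$ restores the exponent.  So $x^H$ commutes
with $[y_1^i,y_0^j]$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-converse}]
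Suppose $s$ is recurrent, and that $s'$ and $s''$ are the digit sequences
of positive integers $U$ and $V$.  The word $s$ contains a $0$, by
recurrence.  It also contains a $1$, since otherwise $U$ would be
divisible by every power of $a$.  So the first runs of $s'$ and $s''$ have
different lengths, and $U\neq V$.

Put $u=x^{-U}z^ex^V$.  Let $\gamma$ be an initial segment of $s$, and
suppose $c^f\mid i$ and $c^e\mid j$.  Applying lemma~\ref{lem-x-action} to
$U$, conjugating by $z^e$, and then applying the lemma to $V$, we get
\begin{equation}
\label{eq-u-action}
v\bigl(|\gamma'|,i,j\bigr)^u=v\bigl(|\gamma''|,\,i\mu^f,\,j\mu^e\bigr),
\end{equation}
provided that $\gamma$ ends in at least $i\mu^f+j\mu^e$ zeros.

On the other hand, $u$ lies in $\langle z,x\rangle$.  With $S=f^Ue^V$ and
$R=e^Uf^V$ we have
\begin{equation}
\label{eq-two-ways}
z^Su=x^{-U}z^{e^{U+V}}z^ex^V=uz^R.
\end{equation}
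Both $S$ and $R$ are multiples of $e$, and $S\neq R$ because $U\neq V$.

Let $i=j=c^m$, where $m=S^*+R^*+f$, and let $k$ be a multiple of $c^m$
exceeding $2d^m$.  Take initial segments $\alpha$ and $\beta$ of $s$ as in
the definition of recurrence, for these $k$ and $S$.  Then $|\alpha'|$ and
$|\alpha''|$ are divisible by $c^m$.  These choices ensure that all the
conditions on \eqref{eq-z-action} and \eqref{eq-u-action} hold in the
following calculation.  We conjugate $v(|\alpha'|,i,j)$ by the two sides
of \eqref{eq-two-ways}:
\begin{align*}
v\bigl(|\alpha'|,i,j\bigr)^{z^Su}
&=v\bigl(|\beta'|,\,i\mu^{S^*},\,j\mu^S\bigr)^u
=v\bigl(|\beta''|,\,i\mu^{S^*+f},\,j\mu^{S+e}\bigr),\\
v\bigl(|\alpha'|,i,j\bigr)^{uz^R}
&=v\bigl(|\alpha''|,\,i\mu^f,\,j\mu^e\bigr)^{z^R}
=v\bigl(|\alpha''|\mu^R,\,i\mu^{R^*+f},\,j\mu^{R+e}\bigr).
\end{align*}
So the two elements on the right are equal in $G$.

But they are different in $BS(a,b)$.  Indeed, since $a,b\geq2$, a reduced
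word in $y_0$ and $y_1$ contains no pinch.  So $y_0$ and $y_1$ freely
generate a free group, by Britton's lemma.  In it, our two elements are
conjugates of commutators $[y_1^I,y_0^J]$ with different positive values
of $J$, so they are not even conjugate.  Therefore $G$ is not developable.
\end{proof}

\begin{remark}
If $s$ is chosen by tossing a fair coin, then it is almost surely
recurrent.  To see this, fix $k$ and $S$.  Almost surely there are
arbitrarily long initial segments $\alpha$ that end in $k$ zeros and have
both letter counts divisible by $kc^S$.  For such an $\alpha$, the target
$\mu^S|\alpha'|$ is a multiple of $c^e$, as is $|\gamma'|$ for every
$\gamma$.  When $|\gamma'|$ first comes within $kc^e+c^f$ of the target, a
run of zeros of bounded length, at least $k$, will hit it exactly.  So
each attempt succeeds with conditional probability bounded away from $0$,
and almost surely one does.

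Furthermore, the first $n$ digits of $U$ determine and are determined by
$U$ modulo $a^n$.  So every finite word is an initial segment of the digit
sequence of some positive integer, and no congruence rules out the
integers of theorem~\ref{thm-converse}.
\end{remark}

\section{Common Factors}
\label{sec-common}

It remains to treat parameters that are not coprime to their partners.
We use the following result of Allcock \cite[Corollary~10]{Allcock}.  If
the pairs $(A,B)$, $(C,D)$ and $(E,F)$ are coprime and $l,m,n>0$, then
$G(Al,Bl;Cm,Dm;En,Fn)$ is developable if and only if
\begin{equation}
\label{eq-coprime}
G\bigl(A^m,B^m;\,C^{n^l},D^{n^l};\,E^l,F^l\bigr)
\end{equation}
is.  In particular, suppose a developable triangle has positive
parameters, none dividing its partner.  Then it yields one to which
theorem~\ref{thm-converse} applies, after inverting generators to arrange
\eqref{eq-positive}.

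\begin{proof}[Proof of corollary~\ref{cor-multiples}]
Take an orbit for $\la^k=b^k/a^k$, and insert
$\la w_i,\dots,\la^{k-1}w_i$ after each term $w_i$.  The result is an
orbit for $\la$ with the same cost and $k$ times the length.  The same
applies to $\la^{-1}$, so the rate of $(a^k,b^k)$ is at least $k$ times
that of $(a,b)$.  Hence for large $l$, $m$ and $n$, the group
\eqref{eq-coprime} satisfies the hypotheses of theorem~\ref{thm-main} with
$\e=1$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-infinite}]
By cyclic symmetry we may suppose that $l>1$ divides $a$ and $b$.  Two
$l$th powers of nonzero integers cannot differ by $1$, so some prime $p$
divides $f^l-e^l$.  It divides both of $e$ and $f$ or neither.  Form the
finite group $H_1=\langle z\rangle\semidirect\langle x\rangle$, where $z$
has order $p$ and $x$ has order $l$.  We let $x$ act trivially in the first
case, and by $z^x=z^{f/e}$ in the second, with the exponent taken modulo
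$p$.  Then $(z^e)^x=z^f$ holds in $H_1$.

In the same way, a prime $q$ dividing $d^p-c^p$ gives a group
$H_2=\langle y\rangle\semidirect\langle z\rangle$, in which $y$ has order
$q$, $z$ has order $p$, and $(y^c)^z=y^d$.  All three relations of
\eqref{eq-G} hold in the amalgamated product
$H_1*_{\langle z\rangle}H_2$, the first because $x^a=x^b=1$.  So this
product is a quotient of $G$.  It is infinite, since $\langle z\rangle$ is
a proper subgroup of both factors.
\end{proof}

\end{document}
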